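\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\AD}{{\sf AD}}
\newcommand{\poshom}{{}^{+}\!H_{0}}
\newcommand{\poscoh}{{}^{+}\!H^{n-1}}
\newcommand{\poshomsheaf}{{}^{+}\!\mathcal{H}_{0}}
\newcommand{\poscohsheaf}{{}^{+}\!\mathcal{H}^{n-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob*}{Problem}
\newtheorem*{introduality}{Theorem \ref{thm:duality}}
\newtheorem*{introcriterion}{Corollary \ref{cor:criterion}}
\newtheorem*{introplane}{Corollary \ref{cor:plane}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title[Positive Alexander duality from local data]{Positive Alexander duality from local data\\ for pursuit and evasion}
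\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive cohomology gives a sharp criterion for an evader to avoid a moving family of sensors, but its definition uses the embedding of the covered region in space. This paper constructs positive cohomology for a connected network of ball sensors in $\R^n$ from the \v{C}ech complex and finitely many signs measured at each sensor, and proves positive Alexander Duality for it. In every dimension $n\geqslant 2$ it suffices to know the oriented matroid of the directions from each sensor to its neighbors, with its orientation. In the plane it suffices to know the cyclic order of those directions; this answers a question of Adams and Carlsson. No distances are measured, the radii are arbitrary, and the motion is only assumed to be continuous.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

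Finitely many sensors wander through $\R^n$, each watching a closed ball around itself. An evader, who moves continuously but as fast as it likes, tries to stay inside a fence and outside all of the balls. The sensors do not know where they are. They know which balls overlap, and hence the \v{C}ech complex $K_t$ at each time $t$. They may also have some qualitative sense of the directions in which their neighbors lie.

Alexander Duality identifies $H^{n-1}K_t$ with the reduced zeroth homology of the uncovered region. This vector space counts the coverage gaps. It does not say which of its vectors correspond to individual gaps, and evasion depends on that. Ghrist and Krishnan \cite{GK} supply the missing information in the form of a \textit{positive cone} in cohomology. Their cone is defined through neighborhoods of the covered region in $\R^n$, which the sensors do not see.

\begin{prob*}
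Can the positive cone, and with it the existence of an evasion path, be recovered from the \v{C}ech complex and finitely many locally measured signs?
\end{prob*}

\subsection{Background}
De Silva and Ghrist \cite{dSG} introduced the evasion problem and found a homological condition that is necessary for evasion. Adams and Carlsson \cite{AC} showed that no condition on the time-varying \v{C}ech complex alone is both necessary and sufficient. For connected planar networks they obtained a sharp criterion from the time-varying \textit{alpha complex} together with the cyclic order of the neighbors of each sensor. The alpha complex is a planar complex, and sensors compute it from the distances to their neighbors \cite{AGMOW}. Adams and Carlsson asked whether the \v{C}ech complex, whose edges may cross, can be used in its place.

The positive Alexander Duality of \cite{GK} yields a sharp criterion in all dimensions and for general closed covered regions. Carlsson and Filippenko \cite{CF} give another for smooth, tame, possibly disconnected covered regions; its input includes the cup product on the boundary of the region. The components of the space of evasion paths are described in \cite{CF,CFM} through the homotopy groups of the uncovered region.

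As Adams, Ghosh, Mask, Ott, and Williams \cite{AGMOW} point out, the criteria of \cite{GK,CF} do not say how sensors could measure their input. Obtaining the orientation data from a sensor network is posed as an open problem in the concluding remarks of \cite{GK}. The question of Adams and Carlsson is recorded as open in \cite{AGMOW} and again in \cite{KA}.

\subsection{Contributions}
We solve the problem for connected networks of balls in every dimension. By \textit{local data} we mean the following [Definition \ref{defn:data}]. In $\R^n$, each sensor reports the signs of the determinants and linear dependencies among the directions to its neighbors. In $\R^2$, it need only report the cyclic order of those directions.

From the \v{C}ech complex and the local data we construct a finite set of \textit{roots} in $H^{n-1}K_t$. We prove that the roots are exactly the Alexander duals of the differences of two gaps [Theorem \ref{thm:roots}]. The roots that are positive on the fence generate a cone, and these cones form a sheaf $\poscohsheaf$ over the parameter space. The gaps themselves define a sheaf $\poshomsheaf$ of positive homology classes. The main result is a positive duality whose cohomological side makes no reference to the embedding.

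\begin{introduality}
For a network in $\R^n$, $n\geqslant2$, over an arbitrary space $T$, Alexander Duality restricts to an isomorphism
\[
\poshomsheaf\cong\poscohsheaf
\]
of sheaves of cones on $T$. The right side is constructed from the \v{C}ech complexes, the local data, and the fence class alone.
\end{introduality}

\begin{introcriterion}
For a network over an interval, the following are equivalent.
\begin{enumerate}
\item There is an evasion path.
\item $\Gamma\,\poscohsheaf\neq\varnothing$.
\item There is a coherent family of roots, none of which vanishes on the fence class.
\end{enumerate}
\end{introcriterion}

In particular, the question of Adams and Carlsson has an affirmative answer.

\begin{introplane}
For a planar network whose covered region is connected at each time, the time-varying \v{C}ech complex and the time-varying cyclic orders of neighbors determine whether an evasion path exists.
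\end{introplane}

The sensors may have different and varying radii. They need not be in general position, and the \v{C}ech complex may change infinitely often. Connectedness, which is also assumed in \cite{AC,GK}, cannot be dropped from Theorem \ref{thm:roots} [Example \ref{eg:rings}]. Our covered regions are unions of balls, whereas those of \cite{GK} are general closed sets; the latter are reached by approximation in \S\ref{sec:conc}.

There are two arguments. In $\R^n$, the sensors cannot identify the alpha complex. We show that it nevertheless passes a combinatorial test which forces it to stay embedded in \textit{every} configuration with the same data. Cyclic orders in the plane are too weak for this, since they do not determine which edges cross [Example \ref{eg:crossing}]. There we pass to the universal cover and show that the circular order of any three ends is a product of at most three measured signs.

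Several ingredients are borrowed. Positive cones and their localization over the time axis come from \cite{GK}, and weighted alpha complexes from \cite{Ed}. Lemma \ref{lem:crossing} extends the familiar fact that crossing edges in a unit disk graph force a triangle; see \cite{CdSEG}. Chordless cycles and cyclic orders are used to compute winding numbers in \cite{Gh,GLPS}. Lemma \ref{lem:tripods} is a standard argument about induced subgraphs (compare \cite{CS}), and the perturbation in Lemma \ref{lem:transit} is in the style of \cite{EM}.

\subsubsection{Topology}
Throughout, $n\geqslant2$, and coefficients are real unless indicated. A simplex is identified with its set of vertices. We write $\sigma v$ for $\sigma\cup\{v\}$ and $\sigma-v$ for $\sigma\setminus\{v\}$. An \textit{affine dependency} among points $p_v$ is a nonzero family $(c_v)$ with $\sum c_v=0$ and $\sum c_vp_v=0$. It is \textit{minimal} if its support is minimal, in which case it is the only affine dependency on that support up to scale. Every affine dependency is a sum of minimal ones whose nonzero entries agree with it in sign.

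\subsubsection{Cones}
As in \cite{GK}, a \textit{cone} is a subset of a real vector space closed under sums and positive multiples. It may be empty. The cone generated by a set consists of the nonempty positive combinations of its elements. We write $\Gamma$ for the global sections of a sheaf.

\subsection{The Formal Problem}

\begin{defn}
A \textit{configuration} is a finite family of closed balls $B_v\subset\R^n$, $v\in S$, with distinct centers $p_v$ and positive radii $r_v$, whose union $U$ is connected. Its \textit{\v{C}ech complex} $K$ is the nerve of the balls. The \textit{neighbors} of $v$ are the vertices joined to $v$ by an edge of $K$. A \textit{gap} is a component of $\R^n-U$.
\end{defn}

We write $p:|K|\ra\R^n$ for the linear extension of $v\mapsto p_v$, so that $p(\sigma)$ is the convex hull of the centers in $\sigma$. We write $U_\sigma=\bigcup_{v\in\sigma}B_v$. The \textit{power} of a point $x$ with respect to $v$ is
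\[
\pi_v(x)=|x-p_v|^2-r_v^2 .
\]
For fixed $x$ and $y$, the difference $\pi_v(x)-\pi_v(y)$ is an affine function of $p_v$ that does not involve $r_v$.

\begin{defn}\label{defn:data}
Consider the vectors $p_u-p_v$, for $u$ a neighbor of $v$.
\begin{enumerate}
\item The \textit{bearing data} at $v$ are the signs of the determinants of all ordered $n$-tuples of these vectors, and the sign patterns of all linear dependencies among them.
\item For $n=2$, the \textit{rotation data} at $v$ are the signs $o_v(a,b,c)$, for distinct neighbors $a,b,c$. The sign is $+1$ if the three directions occur in counterclockwise order, $-1$ if in clockwise order, and $0$ if two of them coincide.
\end{enumerate}
\textit{Local data} are the bearing data at all sensors or, if $n=2$, just the rotation data at all sensors.
\end{defn}

When the vectors span $\R^n$, the determinant signs determine the dependency signs. Local data involve no lengths, no angles, and no common frame. The sensors share only a handedness.

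\begin{defn}
A \textit{network over a space $T$} consists of:
\begin{enumerate}
\item a configuration for each $t\in T$, indexed by a fixed set $S$, whose centers and radii are continuous in $t$;
\item a \textit{fence} $F\subset S$ of sensors whose balls do not depend on $t$; and
\item a bounded component $\Omega$ of $\R^n-U_F$.
\end{enumerate}
A gap is \textit{inner} if it lies in $\Omega$ and \textit{outer} otherwise. An \textit{evasion path} is a continuous map $\gamma:T\ra\Omega$ with $\gamma(t)\notin U_t$ for all $t$.
\end{defn}

Here $U_t$ and $K_t$ are the union and the \v{C}ech complex at time $t$. Let $K_F$ be the nerve of the fence. The \textit{fence class} $[F]\in H_{n-1}K_F$ is the class whose winding number is $1$ about points of $\Omega$ and $0$ about all other points outside $U_F$. For the fences of \cite{AC}, $\Omega$ is the only bounded component and $\pm[F]$ are just the two generators of $H_{n-1}(K_F;\Z)$. The evasion criterion uses $[F]$ only up to sign.

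\section{Homology}\label{sec:homology}

The map $p$ is a homotopy equivalence $|K|\ra U$ [Lemma \ref{lem:nerve}]. For an $(n-1)$-cycle $\beta$ in $K$, let $w_x(\beta)$ be the winding number of $p(\beta)$ about a point $x$ not on it. For $x\notin U$ this defines a class $w_x\in H^{n-1}K$. It depends only on the gap $h$ containing $x$, and we also write it as $w_h$. Alexander Duality is the isomorphism
\begin{equation}\label{eqn:ad}
\AD:\tilde H_0(\R^n-U)\ra H^{n-1}K,\qquad \sum c_h\,h\mapsto\sum c_h\,w_h ,
\end{equation}
which also holds with integer coefficients. In particular there are $1+\dim H^{n-1}K$ gaps.

\begin{lem}\label{lem:near}
Consider a network over $T$, a point $t\in T$, and a compact set $Z$ disjoint from $U_t$. For all $s$ near $t$:
\begin{enumerate}
\item $K_s\subset K_t$ and $Z$ is disjoint from $U_s$; and
\item for $x\in Z$, the class $w_x\in H^{n-1}K_t$ restricts to the class $w_x\in H^{n-1}K_s$.
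\end{enumerate}
\end{lem}
\begin{proof}
An empty intersection of compact sets stays empty when the sets are slightly enlarged. This gives (1). The linear maps $|K_s|\ra\R^n$ given by the centers at times $s$ and $t$ are uniformly close, so they are homotopic in $\R^n-Z$. This gives (2).
\end{proof}

\subsection{Positive homology definition}

\begin{defn}
For a network over $T$, let $\poshom(\R^n-U_t)$ be the cone generated by the classes $h-h'$, with $h$ an inner gap and $h'$ an outer gap. A family of classes $c_t\in\tilde H_0(\R^n-U_t)$ is \textit{coherent} if, for each $t$, some $0$-chain represents $c_s$ for all $s$ near $t$. Let $\poshomsheaf$ be the sheaf of coherent families with $c_t\in\poshom(\R^n-U_t)$ for all $t$.
\end{defn}

A class in this cone has nonnegative coefficients on the inner gaps, not all zero, and nonpositive coefficients on the outer gaps. In a coherent family, \textit{every} chain representing $c_t$ represents $c_s$ for $s$ near $t$. Indeed, two such chains differ by the boundary of a compact $1$-chain, which stays uncovered by Lemma \ref{lem:near}.

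\subsection{Detecting sections}
The following is the counterpart of the section lemmas of \cite{GK}.

\begin{lem}\label{lem:sections}
A network over an interval has an evasion path if and only if $\Gamma\,\poshomsheaf\neq\varnothing$. In that case there is a global section all of whose values have the form $h-h'$.
\end{lem}
\begin{proof}
Given an evasion path $\gamma$, let $c_t$ be the gap containing $\gamma(t)$ minus the unbounded gap. For $s$ near $t$, the point $\gamma(s)$ lies in a small uncovered ball about $\gamma(t)$, and a fixed distant point lies in the unbounded gap. So the family is coherent.

Conversely, let $(c_t)$ be a global section. Let $\Sigma_t\neq\varnothing$ be the set of inner gaps on which $c_t$ has a nonzero coefficient. Represent $c_t$ by a chain with one point in each gap of its support. This chain represents $c_s$ for $s$ near $t$. Its points in $\Omega$ all have positive coefficients, so they cannot cancel, and $\Sigma_s$ is exactly the set of gaps containing one of them.

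We can therefore subdivide $T$, locally finitely, into intervals $[t_i,t_{i+1}]$, each equipped with a finite set $P_i\subset\Omega$ as follows. For all $s\in[t_i,t_{i+1}]$, the set $P_i$ is uncovered and $\Sigma_s$ is the set of gaps that meet it. In particular $P_{i-1}$ and $P_i$ meet the same gaps at time $t_i$. Starting from one index and working in both directions, choose $x_i\in P_i$ so that $x_{i-1}$ and $x_i$ lie in the same gap at time $t_i$. A path joining them in that gap stays uncovered for a short time after $t_i$. The evader traverses it during that time and then waits at $x_i$ until $t_{i+1}$.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

We now define the roots, first from bearing data and then from rotation data. Every definition in this section refers only to \v{C}ech complexes, local data, and the fence class. Both constructions rest on the following lemma.

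\begin{lem}\label{lem:crossing}
Suppose $\sigma,\tau\in K$ and $p(\sigma)$ meets $p(\tau)$. Then $\sigma c\in K$ for some $c\in\tau$, or $\tau a\in K$ for some $a\in\sigma$.
\end{lem}
\begin{proof}
Choose $x\in\bigcap_{v\in\sigma}B_v$ and $y\in\bigcap_{v\in\tau}B_v$. Let $g$ be the affine function with $g(p_v)=\pi_v(x)-\pi_v(y)$, and let $z\in p(\sigma)\cap p(\tau)$. If $g(z)\leqslant0$, then some $c\in\tau$ has $\pi_c(x)\leqslant\pi_c(y)\leqslant0$, so $\sigma c\in K$. The case $g(z)\geqslant0$ is symmetric.
\end{proof}

\subsection{Roots from bearing data}
Let $\alpha,\alpha'$ be disjoint sets of sensors. Say that $v$ \textit{witnesses} $(\alpha,\alpha')$ if $\alpha\cup\alpha'$ consists of neighbors of $v$ and some linear dependency among the vectors $p_u-p_v$ is positive exactly on $\alpha$ and negative exactly on $\alpha'$.

\begin{defn}
A subcomplex $A\subset K$ is \textit{untangled} if the following holds for all disjoint $\sigma,\tau\in A$ and all $c\in\tau$ with $\sigma c\in K$:
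\[
c\text{ witnesses }(\sigma,\tau-c)\quad\Longrightarrow\quad\text{some }s\in\tau-c\text{ witnesses }(\sigma c,\tau-c-s).
\]
A \textit{spine} is a connected, untangled subcomplex $A$ for which $H_{n-1}A\ra H_{n-1}K$ is an isomorphism.
\end{defn}

Informally, when $c$ sees $\sigma$ and $\tau-c$ overlap in its sky, it cannot tell which is in front. A second sensor must then certify that $\tau-c$ is.

\begin{lem}\label{lem:embedded}
The map $p$ is injective on every untangled subcomplex.
\end{lem}
\begin{proof}
Suppose that two points of an untangled $A$ have the same image. The difference of their barycentric coordinates is an affine dependency whose positive and negative supports are simplices of $A$. Hence there is a minimal affine dependency whose positive and negative supports $\sigma,\tau$ are simplices of $A$.

Then $p(\sigma)$ meets $p(\tau)$. After exchanging $\sigma$ and $\tau$ if necessary, $\sigma c\in K$ for some $c\in\tau$ [Lemma \ref{lem:crossing}]. All other vertices of $\sigma\cup\tau$ are neighbors of $c$, so $c$ witnesses $(\sigma,\tau-c)$. Hence some $s\in\tau-c$ witnesses $(\sigma c,\tau-c-s)$. This gives an affine dependency supported in $\sigma\cup\tau$ in which $c$ and the vertices of $\sigma$ have the same sign. It is not a multiple of the minimal one, a contradiction.
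\end{proof}

\begin{lem}\label{lem:spine}
Every configuration has a spine.
\end{lem}
\begin{proof}
Let $A$ be the subcomplex given by Lemma \ref{lem:alpha}. By part (1) of that lemma, we need only show that $A$ is untangled. Let $\sigma,\tau,c$ be as in the definition, put $\rho=\tau-c$, and suppose that $c$ witnesses $(\sigma,\rho)$. Then there are $a_u>0$ with
\begin{equation}\label{eqn:dependency}
\sum_{u\in\sigma}a_up_u+d\,p_c=\sum_{u\in\rho}a_up_u,\qquad d=\sum_{u\in\rho}a_u-\sum_{u\in\sigma}a_u .
\end{equation}
If $d\leqslant0$, then $p(\sigma)$ meets $p(\tau)$, contrary to Lemma \ref{lem:alpha}(2). So $d>0$, and $p(\rho)$ meets $p(\sigma c)$. By Lemma \ref{lem:alpha}(3), $\sigma cs\in K$ for some $s\in\rho$. All other vertices of $\sigma\cup\tau$ are then neighbors of $s$. Rewriting (\ref{eqn:dependency}) with $p_s$ as the origin shows that $s$ witnesses $(\sigma c,\rho-s)$.
\end{proof}

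Fix a spine $A$, and let $Y\subset\R^n$ be the image of its $(n-1)$-skeleton. A \textit{marker} is either an oriented $(n-1)$-simplex of $A$, or an edge of $A$ that lies in no $(n-1)$-simplex of $A$. Because $A$ is embedded, each marker $m$ determines a component $O(m)$ of $\R^n-Y$. In the first case it is the component abutting the positive side of $p(m)$. In the second case it is the component surrounding the interior of $p(m)$; near an interior point of the edge, $Y$ has codimension at least $2$ and does not separate. For a cycle $\beta$ in $A$, let $w_{O}(\beta)$ be its winding number about the points of a component $O$.

\begin{lem}\label{lem:transit}
For markers $m,m'$ with a common vertex $v$, one can construct from $A$ and the bearing data at $v$ an $(n-1)$-cochain $\kappa(m,m')$ on $A$ such that
\[
\kappa(m,m')(\beta)=w_{O(m')}(\beta)-w_{O(m)}(\beta)
\]
for every $(n-1)$-cycle $\beta$ in $A$.
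\end{lem}
\begin{proof}
Take $p_v$ as the origin, and list the vectors $p_u$ for the neighbors $u$ of $v$. If they do not span $\R^n$, append a basis of a complementary subspace. The sign patterns of the dependencies of a spanning list determine the signs of its $n\times n$ determinants up to a common factor $\pm1$ \cite[\S3.5]{BLSWZ}. Either factor is realized by a suitable choice of the appended basis. So in all cases we have a spanning list whose determinant signs are known.

Choose a basis $a_1,\ldots,a_n$ from the list and its negatives as follows. If $m$ is an oriented $(n-1)$-simplex, then $a_1,\ldots,a_{n-1}$ are its edge vectors at $v$, and $a_n$ points to its positive side. Otherwise $a_1$ is the edge vector of $m$. Choose $b_1,\ldots,b_n$ in the same way for $m'$. For small $\epsilon>0$ put
\[
a=\sum_{i=1}^n\epsilon^ia_i,\qquad b=\sum_{j=1}^n\epsilon^{(n+1)j}b_j .
\]

We check that $a\in O(m)$. Near the origin, $Y$ lies in the union of the hyperplanes spanned by vectors of the list. For small $\epsilon$, none of these hyperplanes contains a point $a-\lambda\epsilon^na_n$ with $0\leqslant\lambda<1$. If $m$ is an oriented $(n-1)$-simplex, then $\lambda=1$ gives an interior point of $p(m)$, so $a\in O(m)$. Otherwise $a$ is at distance of order at most $\epsilon^2$ from $\epsilon a_1$, while the simplices not containing $m$ are at distance of order at least $\epsilon$, so again $a\in O(m)$. Likewise $b\in O(m')$.

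The segment from $a$ to $b$ meets only simplices containing $v$. Let $\tau$ be such an $(n-1)$-simplex, with edge vectors $x_1,\ldots,x_{n-1}$. Near the origin, $p(\tau)$ is the cone on these vectors. Each maximal minor of $(a,b,x_1,\ldots,x_{n-1})$ is a nonzero polynomial in $\epsilon$. Its coefficients are, up to known signs, determinants from the list, because the exponents $i+(n+1)j$ are distinct. Hence the signs of all these minors are known and nonzero for small $\epsilon$.

It follows that the segment is transverse to $p(\tau)$ and misses its boundary. By Cramer's rule, the signs of the minors tell whether it crosses $p(\tau)$, and in which direction. Let $\kappa(m,m')(\tau)$ be the resulting change of winding number, and let $\kappa(m,m')$ vanish on simplices not containing $v$.
\end{proof}

\begin{defn}\label{defn:roots.bearing}
A \textit{transit} is a sum $\kappa(m_0,m_1)+\cdots+\kappa(m_{k-1},m_k)$, where consecutive markers have a common vertex. A \textit{root} is a nonzero class in $H^{n-1}K\cong H^{n-1}A$ represented by a transit that is a cocycle.
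\end{defn}

\subsection{Roots from rotation data}
Let $n=2$. Since $K$ has the homotopy type of a planar region, $\pi_1K$ is free. Let $X$ be the $1$-skeleton of the universal cover of $K$. It is a locally finite graph, quasi-isometric to a tree. Each $g\neq1$ in $\pi_1K$ has two distinct ends $g^{\pm}=\lim_{k\ra\infty}g^{\pm k}x$ in $X$, independent of the vertex $x$. The neighbors of a vertex of $X$ correspond bijectively to those of its image in $K$, so the rotation data lift to $X$.

\begin{defn}
A \textit{tripod} is an induced subgraph of $X$ of one of two kinds, with its three rays ordered.
\begin{enumerate}
\item A \textit{claw} consists of three rays $v,a_i,\ldots$ ($i=1,2,3$) that share only their initial vertex $v$. Its \textit{sign} is $o_v(a_1,a_2,a_3)$.
\item A \textit{net} consists of three disjoint rays $v_i,a_i,\ldots$ ($i=1,2,3$) and the three edges $v_iv_j$. Its \textit{sign} is the product of the nonzero terms among
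\[
\varepsilon_1=o_{v_1}(a_1,v_2,v_3),\qquad\varepsilon_2=o_{v_2}(v_1,a_2,v_3),\qquad\varepsilon_3=o_{v_3}(v_1,v_2,a_3).
\]
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:tripods}
Any three distinct ends of $X$ are the ends of the rays of a tripod.
\end{lem}
\begin{proof}
Choose a geodesic line $L$ joining the first two ends, and a geodesic ray $Q$ from a vertex of $L$ to the third. Both are induced subgraphs. Since the ends are distinct, there is a last vertex $z$ of $Q$ with a neighbor on $L$. Neither $z$ nor any later vertex of $Q$ lies on $L$.

Let $y$ and $y'$ be the first and last neighbors of $z$ along $L$. Keep the part of $Q$ from $z$ onwards, and delete the vertices of $L$ strictly between $y$ and $y'$. The remaining vertices induce a claw centered at $y$ if $y=y'$, a net if $y$ and $y'$ are adjacent, and a claw centered at $z$ otherwise.
\end{proof}

\begin{defn}\label{defn:roots.rotation}
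Suppose $\pi_1K$ has rank at least $2$. An element $g\neq1$ is \textit{peripheral} if it is not a proper power and every tripod with three distinct ends $(g^-,g^+,\xi)$ has sign $+1$. A class in $H_1K$ is \textit{peripheral} if it is the image of a peripheral element. A \textit{root} is a class in $H^1K$ that takes the value $1$ on one peripheral class, $-1$ on another, and $0$ on the rest.

If $\pi_1K$ has rank $1$, the roots are the two generators of $H^1(K;\Z)$. If it has rank $0$, there are no roots.
\end{defn}

\subsection{Positive cohomology definition}

\begin{defn}
Consider a network over $T$. A root $\alpha$ of $K_t$ is \textit{positive} if $\alpha[F]>0$. Let $\poscoh K_t$ be the cone generated by the positive roots. A family of classes $\alpha_t\in H^{n-1}K_t$ is \textit{coherent} if, for each $t$, the class $\alpha_t$ restricts to $\alpha_s$ on $K_s\subset K_t$ for all $s$ near $t$. Let $\poscohsheaf$ be the sheaf of coherent families with $\alpha_t\in\poscoh K_t$ for all $t$.
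\end{defn}

\section{Alexander Duality}\label{sec:duality}

We first interpret the sign of a tripod. Suppose $n=2$ and $\pi_1K$ has rank at least $2$. Enlarge the disks slightly, so that the nerve is unchanged, no two boundary circles are tangent, and no three are concurrent. The union $W$ of the enlarged disks is a compact planar surface with $U$ in its interior. The inclusion $U\subset W$ is a homotopy equivalence [Lemma \ref{lem:nerve}]. Hence $W$ has one boundary circle in each gap.

Since $\chi(W)<0$, the surface admits a hyperbolic metric with geodesic boundary. This identifies its universal cover $\tilde W$, preserving orientation, with the convex hull in the Poincar\'e disk of the limit set $\Lambda$ of $\pi_1W=\pi_1K$. A lift $\tilde p:X\ra\tilde W$ of $p$ is a quasi-isometry. It identifies the ends of $X$ with $\Lambda$, so that the image of each ray converges to its end, and $g^-,g^+$ are the repelling and attracting fixed points of $g$; see \cite[Chapters I.8 and III.H]{BH}. In particular the ends of $X$ acquire a circular order.

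\begin{lem}\label{lem:sign}
The sign of a tripod with distinct ends $(\xi_1,\xi_2,\xi_3)$ is $+1$ if they are in counterclockwise order, and $-1$ otherwise.
\end{lem}
\begin{proof}
For a vertex $v$ of $X$, we write $B_v,p_v,r_v$ for the disk, center, and radius of its image in $K$. Let $\tilde B_v$ be the lift of $B_v$ containing $\tilde p(v)$. For $\sigma\in K$ the set $U_\sigma$ is star-shaped and contains $p(\sigma)$ [Lemma \ref{lem:nerve}], so it lifts homeomorphically to $\tilde W$. Applied to edges, this shows that distinct vertices of $X$ are adjacent exactly when their lifted disks meet. We need three observations.

\smallskip
(a) \textit{If two edges of $X$ have no common vertex and their images meet, then three of their endpoints are pairwise adjacent.}

Project to the plane. By Lemma \ref{lem:crossing}, an endpoint $c$ of one edge spans a simplex $\sigma$ of $K$ with the other edge $ab$. The segment from the meeting point to $p_c$ lies in $p(\sigma)$. So the lift of $U_\sigma$ through the meeting point contains the images of $a$, $b$, and $c$, and their lifted disks have a common point.

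\smallskip
(b) \textit{Let $va$ be an edge of a tripod, and let $y$ be the point of $\partial B_v$ in the direction of $p_a$. Then the lift of $y$ to $\tilde B_v$ lies in $\tilde B_a$.}

In a tripod, $a$ has a neighbor that is neither equal nor adjacent to $v$. So $B_a$ is not contained in $B_v$, and therefore meets $\partial B_v$. It then contains $y$, the point of $\partial B_v$ nearest to $p_a$. Now lift $B_v\cup B_a$.

It follows that the image of $va$ lies in the union of $\tilde B_a$ and the lifted radius $[p_v,y]$. It also follows that two neighbors of $v$ in a tripod that lie in the same direction are adjacent.

\smallskip
(c) \textit{If $\tilde p$ is injective on a union of three rays from a vertex $v$ to $\xi_1,\xi_2,\xi_3$, then their cyclic order at $v$ is the circular order of their ends.}

Indeed, they form three arcs from an interior point of the closed disk to its boundary that are otherwise disjoint.

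\smallskip
A claw contains no triangle, so it is embedded by (a) and (b). The lemma for claws follows from (c).

Consider a net. Write $p_i,B_i,r_i$ for the center, disk, and radius of $v_i$, and let $\{i,j,k\}=\{1,2,3\}$. By (a) and (b), $\tilde p$ can fail to be injective on the net in only two ways: two sides of the triangle overlap, or an edge $v_ia_i$ meets the opposite side $v_jv_k$. Deleting the edge $v_jv_k$ leaves a union $N_i$ of three rays from $v_i$, whose cyclic order at $v_i$ is $\varepsilon_i$. By (c), it suffices to find $i$ such that $N_i$ is embedded and the sign of the net is $\varepsilon_i$.

Suppose first that the three centers are collinear, with $p_i$ in the middle. Then $\varepsilon_j=\varepsilon_k=0$, and $\varepsilon_i\neq0$ by (b). Also by (b), the edges $v_ja_j$ and $v_ka_k$ do not point towards $p_i$, so they miss their opposite sides. Thus $N_i$ is embedded, and we are done.

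Now suppose that the centers span a triangle $\Delta$, and let $\eta=\pm1$ be the orientation of $(p_1,p_2,p_3)$. By (b), no edge $v_ia_i$ starts along a side of $\Delta$. Call $i$ \textit{inward} if this edge starts into $\Delta$. Then $\varepsilon_i=-\eta$ if $i$ is inward. Otherwise $\varepsilon_i=\eta$, and $v_ia_i$ misses the opposite side.

We claim that at most one index is inward. The boundary of $\Delta$ lifts to a closed curve, so it is null-homotopic in $W$. Hence $\Delta\subset W$, and $\Delta$ lifts. If $i$ is inward, the $i$th ray enters the lifted triangle and must leave it again. It can do so only where $v_ia_i$ meets $v_jv_k$. That side lies in $\tilde B_j\cup\tilde B_k$, which is disjoint from $\tilde B_{a_i}$. Let $y_i\in\partial B_i$ be the point in the direction of $a_i$. By (b), the radius $[p_i,y_i]$ reaches the side $[p_j,p_k]$. Moreover $y_i\notin B_j$, since otherwise $\tilde B_j$ would meet $\tilde B_{a_i}$.

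If $i$ and $j$ were both inward, the radii $[p_i,y_i]$ and $[p_j,y_j]$ would both reach their opposite sides, and so would meet at a point $z$. Then
\[
r_i+r_j=|p_i-z|+|z-y_j|+|p_j-z|+|z-y_i|\geqslant|p_i-y_j|+|p_j-y_i|>r_i+r_j ,
\]
which is absurd. This proves the claim.

Let $i$ be the inward index if there is one, and any index otherwise. Then $N_i$ is embedded, and the sign of the net is $\varepsilon_i\eta^2=\varepsilon_i$.
\end{proof}

\begin{thm}\label{thm:roots}
For every configuration, the roots are exactly the classes $w_h-w_{h'}$, for distinct gaps $h$ and $h'$. This holds for Definition \ref{defn:roots.bearing} with any choice of spine and, when $n=2$, for Definition \ref{defn:roots.rotation}.
\end{thm}
\begin{proof}
Consider bearing data and a spine $A$. The inclusion $p(A)\subset U$ induces an isomorphism on $H_{n-1}$ [Lemmas \ref{lem:embedded}, \ref{lem:nerve}]. By the naturality of Alexander Duality, each component of $\R^n-p(A)$ contains exactly one gap. The components of $\R^n-Y$ are these components together with the interiors of the $n$-simplices of $p(A)$.

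A transit from $m$ to $m'$ agrees on cycles with $w_{O(m')}-w_{O(m)}$ [Lemma \ref{lem:transit}]. The boundary of an $n$-simplex has winding number $\pm1$ on its interior and $0$ outside it. So the transit is a cocycle exactly when $O(m)=O(m')$, or neither component is the interior of an $n$-simplex. In the first case its class is zero. In the second it is $w_{h'}-w_h$, for the gaps $h\subset O(m)$ and $h'\subset O(m')$.

Conversely, suppose there are at least two gaps. The frontier of a component of $\R^n-p(A)$ then separates $\R^n$, so it does not lie in the $(n-2)$-skeleton. Hence the component abuts a side of some $(n-1)$-simplex, and is of the form $O(m)$. Any two markers are joined by a transit, because $A$ is connected and each of its edges lies in a marker. So every $w_{h'}-w_h$ arises, and it is nonzero for $h\neq h'$ by (\ref{eqn:ad}).

Consider now rotation data. If there are at most two gaps, the theorem is the integral form of (\ref{eqn:ad}). Suppose there are at least three. By Lemmas \ref{lem:tripods} and \ref{lem:sign}, an element $g$ is peripheral exactly when it is not a proper power and $\Lambda-\{g^-,g^+\}$ lies to the left of its axis. The second condition says that the axis is a boundary line of $\tilde W$, with $\tilde W$ on its left. So the peripheral elements are the conjugates of the boundary circles of $W$, oriented with $W$ on the left.

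Let $\partial_k\in H_1K$ be the class of the oriented boundary circle in the gap $k$. It runs clockwise if $k$ is bounded and counterclockwise otherwise. In both cases
\[
(w_h-w_{h'})(\partial_k)=\delta_{h'k}-\delta_{hk}.
\]
The classes $\partial_k$ are therefore distinct, and they span $H_1K$. So the classes singled out in Definition \ref{defn:roots.rotation} are exactly the $w_h-w_{h'}$.
\end{proof}

\begin{thm}\label{thm:duality}
For a network in $\R^n$, $n\geqslant2$, over an arbitrary space $T$, Alexander Duality restricts to an isomorphism
\[
\poshomsheaf\cong\poscohsheaf
\]
of sheaves of cones on $T$. The right side is constructed from the \v{C}ech complexes, the local data, and the fence class alone.
\end{thm}
\begin{proof}
The number $w_h[F]$ is $1$ for an inner gap $h$ and $0$ for an outer gap. By Theorem \ref{thm:roots}, the positive roots are therefore the classes $\AD(h-h')$ with $h$ inner and $h'$ outer. Hence $\AD$ maps $\poshom(\R^n-U_t)$ isomorphically onto $\poscoh K_t$ for each $t$.

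Consider a family $(c_t)$ and a $0$-chain $\zeta$ representing $c_t$. For $s$ near $t$, the restriction of $\AD(c_t)$ to $K_s$ is the dual of the class of $\zeta$ at time $s$ [Lemma \ref{lem:near}]. So this restriction equals $\AD(c_s)$ exactly when $\zeta$ represents $c_s$. Thus $(c_t)$ is coherent if and only if $(\AD(c_t))$ is.
\end{proof}

Suppose that the unbounded gap is the only outer gap. Its class $w_h$ is zero, so the positive roots are the classes $w_h$ of the inner gaps. Then $\poscoh K_t$ is the cone that \cite{GK} attaches to the fiber at $t$, once the exterior of the fence is counted as covered.

\begin{cor}\label{cor:criterion}
For a network over an interval, the following are equivalent.
\begin{enumerate}
\item There is an evasion path.
\item $\Gamma\,\poscohsheaf\neq\varnothing$.
\item There is a coherent family of roots, none of which vanishes on the fence class.
\end{enumerate}
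\end{cor}
\begin{proof}
By Lemma \ref{lem:sections} and Theorems \ref{thm:roots} and \ref{thm:duality}, (1) is equivalent to (2) and implies (3). Given a family $(\alpha_t)$ as in (3), the number $\alpha_t[F]$ is locally constant, hence constant. So $(\alpha_t)$ or $(-\alpha_t)$ is a global section of $\poscohsheaf$.
\end{proof}

\begin{cor}\label{cor:plane}
For a planar network whose covered region is connected at each time, the time-varying \v{C}ech complex and the time-varying cyclic orders of neighbors determine whether an evasion path exists.
\end{cor}
\begin{proof}
With the roots of Definition \ref{defn:roots.rotation}, condition (3) of Corollary \ref{cor:criterion} refers only to these data and to $\pm[F]$.
\end{proof}

\section{Computation}\label{sec:comput}

When the \v{C}ech complex changes finitely often, the criterion is a finite one, and local data are needed only at the endpoints and the times of change. Let $T=[0,1]$ and $0=t_0<\cdots<t_k=1$. Suppose that $K_t$ equals a fixed complex $L_i$ for $t_{i-1}<t<t_i$. By Lemma \ref{lem:near}, $L_i$ is a subcomplex of both $K_{t_{i-1}}$ and $K_{t_i}$.

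\begin{prop}\label{prop:finite}
An evasion path exists if and only if there are positive roots $\alpha_i$ of $K_{t_i}$, for $0\leqslant i\leqslant k$, such that $\alpha_{i-1}$ and $\alpha_i$ have the same restriction to $L_i$ for each $i\geqslant1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:near} and Theorem \ref{thm:roots}, a root at time $t$ restricts at nearby times to a root or to zero. A positive root restricts to a positive root, since its value on $[F]$ is unchanged.

On $(t_{i-1},t_i)$ the restriction maps are identities, and the number of roots is fixed by $\dim H^{n-1}L_i$. So the set of roots is constant there, as is every coherent family. The sequences $(\alpha_i)$ therefore correspond to the coherent families of positive roots. Now apply Corollary \ref{cor:criterion}.
\end{proof}

This is a reachability problem in a finite directed graph whose vertices are positive roots, so the linear program of \cite{GK} is not needed. When there is only one outer gap, the graph is a discrete form of the Reeb graph of the uncovered part of $\Omega$.

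The roots can be computed from either kind of data. With bearing data, one searches the subcomplexes of $K$ for a spine and forms one transit for each pair of markers. With rotation data, the configurations having the given complex and signs form a nonempty semialgebraic set defined over $\mathbb{Q}$. A point of such a set can be found effectively \cite{BPR}. By Theorem \ref{thm:roots}, the gaps of any such configuration give the correct roots.

\section{Planar examples}\label{sec:examples}

\begin{eg}\label{eg:rings}
Let $K$ consist of two long cycles joined by a path. Orient each cycle so that the path leaves it to the right; the rotation data at the two junctions say how. Let $e_1,e_2\in H^1K$ be dual to these oriented cycles. Whether or not one ring of sensors surrounds the other, the roots are
\[
\pm e_1,\qquad\pm e_2,\qquad\pm(e_1-e_2).
\]
Without the rotation data there is no way to choose between $e_1-e_2$ and $e_1+e_2$.

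Now delete the path, and orient both rings counterclockwise. Translate a small ring from the outside of a large one to its inside. This changes neither $K$ nor the local data, but among the differences $w_h-w_{h'}$ it replaces $e_1-e_2$ by $e_1+e_2$. So Theorem \ref{thm:roots} requires connectedness.
\end{eg}

\begin{eg}\label{eg:crossing}
Take unit disks with centers $a=(0,0)$ and $b=(1.2,0)$, and either
\[
c=(0.6,1.9),\quad x=(1.9,0.1)\qquad\text{or}\qquad c=(0.6,-1.9),\quad x=(-0.7,-0.1).
\]
In both cases $K$ has all edges except $cx$, and its only triangle is $abx$. In both cases the counterclockwise orders are $(b,x,c)$ at $a$ and $(a,x,c)$ at $b$. Yet $ax$ crosses $bc$ in the first configuration, and $bx$ crosses $ac$ in the second. The cycle $abc$ surrounds the bounded gap in opposite senses. So rotation data determine neither crossings nor the orientations of triangles, and they determine the roots only as a set.
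\end{eg}

\begin{eg}
Take unit disks with centers
\[
v_1=(0,-0.05),\quad v_2=(-0.9,0),\quad v_3=(0.9,0),
\]
\[
a_1=(0,1.9),\quad a_2=(-2.8,0),\quad a_3=(2.8,0),
\]
and continue the three legs outwards. The result is a net in which $v_1a_1$ crosses $v_2v_3$. Its legs leave in counterclockwise order, while $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(+1,-1,-1)$. A majority vote among the three sensors would give the wrong order. The product gives the right one.
\end{eg}

\section{Concluding remarks}\label{sec:conc}

\begin{enumerate}
\item The proofs are unchanged if each sensor outside the fence is switched on only during a closed set of times, provided $U_t$ stays connected. This extends the criterion to general covered regions, as follows. Let $C\subset\R^n\times[0,1]$ be closed, with connected fibers $C_t$ that contain the complement of a fixed open ball. Let $D$ be a larger concentric closed ball. Cover $D$ by finitely many balls of small radius $\delta$ centered in $D$, and switch each on when it meets $C_t$. Those meeting $\partial D$ form the fence, and $\Omega$ is the component containing the smaller ball. The union $U_t$ is connected because $C_t\cap D$ is. An evasion path for this network avoids $C$. Conversely, a path avoiding $C$ stays at a positive distance from it, and so evades the network for small $\delta$. Hence the complement of $C$ has a section if and only if $\Gamma\,\poscohsheaf\neq\varnothing$ for all sufficiently fine such networks.

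\item The procedures of \S\ref{sec:comput} for finding the roots are finite, but we have not shown that they can be made to run in polynomial time. A fast or distributed algorithm, especially from rotation data, would be useful.

\item Theorem \ref{thm:duality} holds over any parameter space, but Lemma \ref{lem:sections} uses the order of an interval. We make no claim about sections over spaces of higher dimension.
\end{enumerate}

\appendix

\section{Nerves and alpha complexes}\label{appendix}

We collect the standard facts about unions of balls used above. They go back to \cite{Ed}; we include proofs because our centers need not be in general position.

We use the following form of the nerve theorem \cite[Theorem B and \S3]{BKRR}. Let finitely many closed convex sets in $\R^n$ have nerve $N$, and choose a point in each nonempty intersection. Send the barycenter of each simplex of $N$ to the corresponding point, and extend linearly over the barycentric subdivision. The resulting map from $|N|$ to the union is a homotopy equivalence.

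\begin{lem}\label{lem:nerve}
Consider finitely many closed balls $B_v$, with union $U$ and nerve $K$.
\begin{enumerate}
\item For $\sigma\in K$, the set $U_\sigma$ is star-shaped and contains $p(\sigma)$.
\item Let $C_v\subset B_v$ be closed convex sets that cover $U$, with nerve $N\subset K$. Then $p:|N|\ra U$ is a homotopy equivalence. In particular, so is $p:|K|\ra U$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y$ be a common point of the balls of $\sigma$. Then $U_\sigma$ is star-shaped about $y$. For a convex combination $x=\sum_{v\in\sigma}\lambda_vp_v$ we have
\[
\sum\lambda_v\pi_v(x)=\sum\lambda_v\pi_v(y)-|x-y|^2\leqslant0 ,
\]
so $x\in U_\sigma$. This proves (1).

Both $p$ and the map of the nerve theorem send each simplex $\sigma\in N$ into $U_\sigma$. These sets are contractible and increase with $\sigma$. So the two maps are homotopic, by induction over skeleta.
\end{proof}

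\begin{lem}\label{lem:alpha}
For every configuration there is a subcomplex $A\subset K$ such that:
\begin{enumerate}
\item the inclusion $A\subset K$ is a homotopy equivalence;
\item $p$ is injective on $|A|$; and
\item if $\rho\in A$, $\sigma\in K$, and $p(\rho)$ meets $p(\sigma)$, then $\sigma s\in K$ for some $s\in\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
The statement involves only $K$ and the centers, and a small increase of the radii does not change $K$. We may therefore assume that
\begin{equation}\label{eqn:generic}
\sum c_v\bigl(|p_v|^2-r_v^2\bigr)\neq0
\end{equation}
for every minimal affine dependency $(c_v)$, there being finitely many up to scale. Put $\mu(x)=\min_v\pi_v(x)$. Let $A$ be the nerve of the closed convex sets
\[
C_v=\{x\in B_v\;|\;\pi_v(x)=\mu(x)\},
\]
which cover $U$. Then (1) follows from Lemma \ref{lem:nerve}.

The centers in a simplex $\sigma\in A$ are affinely independent. Otherwise, take a minimal dependency supported in $\sigma$ and a point $x\in\bigcap_{v\in\sigma}C_v$. Then $\sum c_v\pi_v(x)=0$, contrary to (\ref{eqn:generic}).

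Suppose next that $\sigma,\tau\in A$ and the relative interiors of $p(\sigma)$ and $p(\tau)$ meet. Choose $x\in\bigcap_{v\in\sigma}C_v$ and $y\in\bigcap_{v\in\tau}C_v$. The quantity
\[
\bigl(\pi_v(x)-\mu(x)\bigr)-\bigl(\pi_v(y)-\mu(y)\bigr)
\]
is an affine function of $p_v$. It is nonpositive on $\sigma$ and nonnegative on $\tau$, so it vanishes on both. Hence $x\in C_v$ for all $v\in\tau$, and $\sigma\cup\tau\in A$. Affine independence now gives $\sigma=\tau$, and (2) follows.

For (3), choose $x\in\bigcap_{v\in\sigma}B_v$ and $y\in\bigcap_{v\in\rho}C_v$. The quantity $\pi_v(x)-\pi_v(y)+\mu(y)$ is an affine function of $p_v$ and is nonpositive on $\sigma$. Since $p(\rho)$ meets $p(\sigma)$, it is nonpositive at some $s\in\rho$. There it equals $\pi_s(x)$, so $x\in B_s$ and $\sigma s\in K$.
\end{proof}

\end{document}
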